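\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath, amsthm, bm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{subsection}

\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\bt}{\bm{t}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\ii}{\mathbf{1}}
\newcommand{\jj}{\mathfrak{j}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Toric Blowups by Interpolation]{Toric Blowups and Landau--Ginzburg Correspondences by Interpolation}
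\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Acosta and Shoemaker that the equivariant $I$-functions of $[\CC^N/G]$ and of its discrepant weighted blowup are related by a linear map and an asymptotic expansion. The linear map is interpolation by a trigonometric polynomial, and the expansion comes from the residue at one simple pole. Both signs of the discrepancy are treated at once, and the LG/Fano and LG/general type correspondences follow from the same argument.
\end{abstract}

\maketitle
{\small
\tableofcontents}

\section{Introduction}

Let $\cX=[\CC^N/G]$ and let $\cY$ be its weighted blowup at the origin. The genus zero Gromov--Witten theory of each space is encoded in a hypergeometric series, its $I$-function. Comparing the two theories therefore amounts to comparing a series in a variable $q$ with a series in a negative power of $q$. In this paper we show that the comparison is a problem of polynomial interpolation.

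\subsection{Comparing $I$-functions}

\subsubsection{Zero discrepancy}
For a crepant blowup both series converge. Up to a linear isomorphism they are analytic continuations of one another, and the isomorphism is computed with Mellin--Barnes integrals \cite{BH, CIJ}.

\subsubsection{Nonzero discrepancy}
Otherwise one of the two series diverges. Building on \cite{A}, Acosta and Shoemaker recovered it as an asymptotic expansion.

\begin{theorem}[{\cite[Theorems 1.1, 5.1, 5.8]{AS}}; see Theorem~\ref{t:main} and Corollary~\ref{c:main}]
If the discrepancy is positive, a unique linear map $L$ satisfies $L\cdot I^\cY\sim I^\cX$, and so the quantum cohomology of $\cX$ can be recovered from that of $\cY$. If it is negative, the same holds with $\cX$ and $\cY$ exchanged.
\end{theorem}

The proof in \cite{AS} is by Borel summation. The divergent series is regularized, continued analytically by means of an auxiliary Fuchsian equation, and Laplace transformed. The result is expanded by Watson's lemma and shown to solve a Picard--Fuchs system for which the convergent $I$-function supplies a basis of solutions. This produces $L$ but no formula for it. The same authors extended the method to toric wall crossings in \cite{AS2}.

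Related statements have since been reached by other routes. Iritani \cite{Ir2} decomposes quantum $D$-modules using a global Landau--Ginzburg mirror. Shen--Zhang \cite{SZ} and Shen--Shoemaker \cite{SS} apply the classical expansions of Barnes and Meijer \cite{Ba, Me}. Mellin--Barnes integrals for gauged linear sigma models are studied in \cite{HR, CLR, AL}.

\subsubsection{Hypersurfaces}
The second main theorem of \cite{AS} concerns a Fermat polynomial $W$ preserved by $G$ and the hypersurface $\cZ=\{W=0\}$ in the exceptional divisor of $\cY$.

\begin{theorem}[{\cite[Theorems 6.7, 6.10]{AS}}; see Theorem~\ref{t:LG}]
If the discrepancy is positive, a unique linear map sends the $I$-function of $\cZ$ to a function asymptotic to the FJRW $I$-function of $(W,G)$. If it is negative, the same holds in the other direction.
\end{theorem}

\subsection{What is the linear map?}

Up to Gamma factors, $I^\cX$ and $I^\cY$ are the Taylor coefficients, at two finite sets of points, of a single formal expression
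\[
\sum_{n\in\ZZ}\Phi(s+n)\,q^{s+n}.
\]
This expression is periodic in $s$. It converges at the points of one set and diverges at those of the other. We interpolate the convergent values by a trigonometric polynomial and evaluate the polynomial on the other set. This is the map $L$.

The interpolation error is found by integrating around a strip of width one that contains a single simple pole (Lemma~\ref{l:error}). That is all the analysis needed for the existence of $L$, and its only inputs are the functional equation, the reflection formula and Stirling's formula for $\Gamma$. There is no resummation, no differential equation, and no appeal to known hypergeometric asymptotics. In contrast with the Mellin--Barnes method, no contour is closed around an infinite sequence of poles and no residue at a multiple pole is computed. Uniqueness is a separate short argument using the maximum principle (Lemma~\ref{l:flat}).

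An asymptotic statement refers to a sector. Ours is wider than the one used in \cite{AS}, which strengthens the existence statement. Some widening is also necessary if the expansion alone is to characterize $L$; see Remark~\ref{r:sector}.

\subsection{Sources of the ideas}

The range of frequencies allowed in our trigonometric polynomials is the window of the grade restriction rule of Herbst--Hori--Page \cite{HHP}, in the discrepant form studied in \cite{HR, CLR}. The Gamma factors are those of Iritani's integral structure \cite{Ir1}. The series $F$ of Section~\ref{ss:interp} is the one used in Frobenius' method, and the proof of Lemma~\ref{l:error} is modelled on Hermite's formula for the remainder in interpolation. The resulting remainder is an integral of Barnes type, and the expansions it gives belong to the classical theory \cite{Ba, Me}. Their simplest case is Heaviside's series $e^q\sim\sum_{n\in\ZZ}q^{s+n}/\Gamma(1+s+n)$ \cite[Chapter II]{Ha}. For bilateral basic hypergeometric series, the link between connection formulas and interpolation is well known; see \cite{IN}. Lemma~\ref{l:flat} imitates Wielandt's characterization of the Gamma function \cite{Re}.

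\section{An example}

We illustrate the method on the example of \cite[Section 2]{AS}, where $\cX=[\CC^3/\ZZ_2]$ and $\cY$ is the total space of $\mathcal{O}_{\PP^2}(-2)$. Let $H$ be the hyperplane class, so that $H^3=0$, and let $\lambda$ be the equivariant parameter.

\textbf{Step 1:} \emph{Write both $I$-functions in terms of one series.} Put
\[
B(s)=\sum_{n\in\ZZ}\frac{q^{s+n}}{\Gamma\big(1-2(s+n+\lambda)\big)\,\Gamma(1+s+n)^3}.
\]
At $z=1$ we have
\begin{align*}
I^\cY&=\Gamma(1-2\lambda-2H)\,\Gamma(1+H)^3\,B(H),\\
I^\cX&=\Gamma(1-\lambda)^3B(-\lambda)\,\ii_0+\Gamma(\tfrac12-\lambda)^3B(-\lambda-\tfrac12)\,\ii_1 .
\end{align*}
Only the terms with $n\ge0$ survive in the first line, and their sum converges. Only those with $n\le 0$ survive in the second, and for generic $\lambda$ their sum diverges.

\textbf{Step 2:} \emph{Interpolate.} Write $B(H)=B_0+B_1H+B_2H^2$. Exactly one combination of $e^{-2\pi is}$, $1$ and $e^{2\pi is}$ has this Taylor polynomial at $s=0$, namely
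\[
P_q(s)=B_0+B_1\frac{\sin 2\pi s}{2\pi}+B_2\frac{\sin^2\pi s}{\pi^2}.
\]

\textbf{Step 3:} \emph{Evaluate.} Lemma~\ref{l:error} will show that $P_q(s)\sim B(s)$ for every $s$, as $q\to\infty$ with $|\arg q|<3\pi/2$. Hence
\[
\Gamma(1-\lambda)^3P_q(-\lambda)\,\ii_0+\Gamma(\tfrac12-\lambda)^3P_q(-\lambda-\tfrac12)\,\ii_1\ \sim\ I^\cX .
\]
The left side is obtained from $I^\cY$ by a linear map independent of $q$.

\section{Gromov--Witten theory}\label{s:GW}

This section recalls how quantum cohomology is extracted from an $I$-function. It is used only for Corollary~\ref{c:main}.

Let $\cV$ be a smooth Deligne--Mumford stack with a torus action whose fixed locus is projective. Let $\{\phi_\mu\}$ and $\{\phi^\mu\}$ be dual bases of its localized equivariant Chen--Ruan cohomology, and let $*_\tau$ be the quantum product at $\tau=\sum\tau^\mu\phi_\mu$. The genus zero descendant invariants define an operator
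\[
\bJ(\tau,z)\alpha=\alpha+\sum_\mu\Big\langle\!\!\Big\langle\frac{\phi_\mu}{z-\psi},\alpha\Big\rangle\!\!\Big\rangle_\tau\,\phi^\mu ,
\]
which satisfies
\[
\bJ=\mathrm{id}+O(z^{-1}),\qquad \bJ 1=1+\tau/z+O(z^{-2}),\qquad z\frac{\partial\bJ}{\partial\tau^\mu}=\bJ\circ(\phi_\mu*_\tau).
\]
An \emph{$I$-function} is a series $I=z\,\bJ(\tau(\bt),z)\Upsilon(\bt,z)$ in formal variables $\bt=(t^a)$ and Novikov variables, where the coefficients of $\Upsilon$ are polynomial in $z$, and $\tau=0$, $\Upsilon=1$ at the origin. Equivalently, $I(\bt,-z)$ lies on Givental's cone \cite{Gi}. The next lemma is the usual Birkhoff factorization argument \cite{CG, CIJ}.

\begin{lemma}\label{l:birkhoff}
If the values of $\partial I/\partial t^a$ at the origin are independent of $z$ and form a basis of the cohomology, then $I$ determines $\bJ$, and hence the quantum product.
\end{lemma}

\begin{proof}
We have $\partial_aI=\bJ(\partial_a\tau*_\tau\Upsilon+z\partial_a\Upsilon)$. So the matrix with columns $\partial_aI$ factors as $\bJ\mathbf{Y}$, where the coefficients of $\mathbf{Y}$ are polynomial in $z$, and $\mathbf Y$ is constant and invertible at the origin. Separating negative from nonnegative powers of $z$ determines both factors, order by order. This gives $\bJ(\tau(\bt),z)$, and with it $\tau(\bt)$. At the origin $\partial_a\tau=\partial_aI$, so $\bt\mapsto\tau(\bt)$ is invertible.
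\end{proof}

\section{Weighted blowups and their $I$-functions}\label{s:BU}

We keep the setting of \cite[Section 4]{AS}, with notation chosen so that one formula describes both spaces.

\subsection{The spaces}

Let $W=X_1^{d/c_1}+\cdots+X_N^{d/c_N}$ with $\gcd(c_1,\dots,c_N)=1$. Let $G$ be a group of diagonal symmetries of $W$ containing the element
\[
\jj=\exp\big(2\pi i\diag(c_1/d,\dots,c_N/d)\big)
\]
of order $d$. Put $\cX=[\CC^N/G]$, and let $\cY$ be the total space of $\mathcal{O}(-d)$ over $\PP(G)=[\PP(c_1,\dots,c_N)/(G/\langle\jj\rangle)]$. The discrepancy of the blowup is $r/d$, where
\[
c=c_1+\cdots+c_N,\qquad r=c-d .
\]

Write $h\in G$ as $\exp(2\pi i\diag m(h))$ with $m(h)\in[0,1)^N$, and let $N_h$ be the number of $j$ with $m_j(h)=0$. The torus $\CC^*$ acts on $\cX$ with weights $-c_1,\dots,-c_N$, and compatibly on $\cY$. We regard its equivariant parameter $\lambda$ as a complex variable. Everything below is meromorphic in $\lambda$, and unless otherwise stated we take $d\lambda\notin\ZZ$; the excluded values are discussed in Remark~\ref{r:lambda}. As vector spaces, the equivariant Chen--Ruan cohomology groups are
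\[
\cH(\cY)=\bigoplus_{h\in G}\frac{\CC[H]}{(H^{N_h})}\,\ii_h,\qquad
\cH(\cX)=\bigoplus_{h\in G}\frac{\CC[H]}{(H+\lambda)}\,\ii_h .
\]
Thus a holomorphic function of $H$ stands for its Taylor polynomial at $0$ on $\cY$, and for its value at $-\lambda$ on $\cX$.

\subsection{$I$-functions}

Let $\Lambda$ be the set of $a\in\QQ_{\ge0}^N$ such that $g_a:=\exp(2\pi i\diag a)$ lies in $G$. Since $G$ preserves $W$,
\begin{equation}\label{e:lattice}
a_j\in\tfrac{c_j}{d}\ZZ\qquad\text{for all } a\in\Lambda .
\end{equation}
For $a\in\Lambda$ and $h\in G$ put
\begin{align*}
\Phi_a(s)&=\frac{1}{\Gamma\big(1-d(s+\lambda)\big)\prod_{j}\Gamma(1+c_js-a_j)},\\
\Gamma_h&=\Gamma\big(1-d(H+\lambda)\big)\prod_j\Gamma\big(1+c_jH-m_j(h)\big).
\end{align*}
By \eqref{e:lattice}, the class $\Gamma_h$ is defined and invertible on both spaces unless $d\lambda$ is a positive integer. For $\cV=\cX$ or $\cY$ define the $\cH(\cV)$-valued series
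\begin{equation}\label{e:Ia}
I_a^\cV(q)=\sum_{n\in\ZZ}q^{H+n/d}\,\Phi_a(H+n/d)\,\Gamma_h\ii_h,\qquad h=\jj^{-n}g_a .
\end{equation}

On $\cX$ the terms with $n>0$ vanish, because they contain $1/\Gamma(1-n)$. On $\cY$ the terms with $n<0$ vanish. Indeed $c_jn/d-a_j$ is then a negative integer for each of the $N_h$ indices with $m_j(h)=0$, so $H^{N_h}$ divides $\Phi_a(H+n/d)$. Apart from the factor $q^H$, then, $I_a^\cY$ is a power series in $q^{1/d}$ and $I^\cX_a$ is a power series in $t=q^{-1/d}$.

Given a finite set $E\subset\Lambda$ and formal variables $\bt=(t^a)_{a\in E}$, set
\begin{equation}\label{e:I}
I^\cV(q,\bt)=\sum_{\mathbf{k}\in\ZZ_{\ge0}^E}\ \prod_{a\in E}\frac{(t^a)^{k_a}}{k_a!}\ I^\cV_{a(\mathbf k)}(q),\qquad a(\mathbf k)=\sum_{a\in E}k_a\,a .
\end{equation}
Take $E=\{m(g):g\in\bar G\}$, where $\bar G$ is a complement of $\langle\jj\rangle$ in $G$. Then \eqref{e:I} agrees term by term with the two $I$-functions of \cite[Section 4.2]{AS} at $z=1$; the index $k_0$ there is our $|n|$. We allow any $E$ for which the elements $g_a$, $a\in E$, meet every coset of $\langle\jj\rangle$.

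\subsection{Restoring $z$}\label{ss:z}

The coefficients of $q^{-H}I^\cV$ are polynomial in $\lambda$. Give $z$, $\lambda$ and $H$ degree one, and set
\[
\deg q=r,\qquad \deg t^a=1-\textstyle\sum_ja_j,\qquad \deg\ii_h=\sum_jm_j(h).
\]
Insert powers of $z$ to make $q^{-H}I^\cV$ homogeneous of degree zero, and multiply by $zq^{H/z}$. Up to a monomial change of variables, the result $I^\cV(q,\bt,z)$ is the $E$-extended $I$-function of the toric stack $\cV$. The mirror theorem of Coates--Corti--Iritani--Tseng \cite[Theorem 31]{CCIT} says that it is an $I$-function in the sense of Section~\ref{s:GW}, with $\log q$ among the formal variables and with $q^{1/d}$ serving as Novikov variable on $\cY$. Nothing is lost, therefore, by working at $z=1$.

\section{The correspondence for blowups}\label{s:corr}

\subsection{The asymptotic correspondence}

Assume $r\ne0$. Let $(\cV_+,\cV_-)$ be $(\cY,\cX)$ if $r>0$, and $(\cX,\cY)$ if $r<0$. The limit $|q|^r\to\infty$ means $q\to\infty$ in the first case and $t\to\infty$ in the second.

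\begin{notation}
Put $A=\max(c,d)$ and $\rho=|r|$, and fix $\theta\in\pi(A-1)+2\pi\ZZ$. Define
\begin{equation}\label{e:window}
\begin{split}
\Sigma_\theta&=\{q:\ |\arg q-\theta|<\pi+\pi\rho/2\},\\
\cP_\theta&=\operatorname{span}\{e^{2\pi iks}:\ k\in\ZZ,\ |2\pi k-\theta|\le\pi(A-1)\}.
\end{split}
\end{equation}
The sector $\Sigma_\theta$ lies on the Riemann surface of $\log q$, and $k$ runs over $A$ consecutive integers. For $P\in\cP_\theta$ and $g\in G$ put
\[
[P]^\cV_g=\sum_{n=0}^{d-1}P(H+n/d)\,\Gamma_h\ii_h\ \in\cH(\cV),\qquad h=\jj^{-n}g .
\]
\end{notation}

A function is \emph{asymptotic} to a series if, for each $C$, it differs from every sufficiently long partial sum by $O(|q|^{-rC})$, uniformly on closed subsectors of $\Sigma_\theta$. For power series in $\bt$ this is required of each coefficient.

\begin{theorem}\label{t:main}
Exactly one linear map $L:\cH(\cV_+)\to\cH(\cV_-)$ satisfies
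\[
L\cdot I^{\cV_+}(q,\bt)\sim I^{\cV_-}(q,\bt)\qquad\text{as $|q|^r\to\infty$ in $\Sigma_\theta$.}
\]
It is independent of $E$, and is given by
\begin{equation}\label{e:L}
L\,[P]_g^{\cV_+}=[P]_g^{\cV_-}\qquad(P\in\cP_\theta,\ g\in G).
\end{equation}
\end{theorem}

In the sense explained in \cite[Section 1.2]{AS}, this has the following consequence.

\begin{corollary}\label{c:main}
The genus zero Gromov--Witten theory of $\cV_+$ determines the quantum cohomology of $\cV_-$.
\end{corollary}

\begin{proof}
If $a$ is obtained from $m(h)$ by changing $l$ zero entries to $1$, then the $n=0$ term of $q^{-H}I_a$ is a nonzero multiple of $H^l\ii_h$. So we can choose $E$ such that these terms form a basis of $\cH(\cV_-)$. The series $I^{\cV_+}$ is a generating function of invariants of $\cV_+$, and $I^{\cV_-}$ is the asymptotic expansion of its image under \eqref{e:L}. Restore $z$ as in Section~\ref{ss:z} and apply Lemma~\ref{l:birkhoff}.
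\end{proof}

\subsection{The interpolating polynomial}\label{ss:interp}

To treat both signs of $r$ together, we work here with any function
\begin{equation}\label{e:Phi}
\Phi(s)=\prod_{j=0}^N\frac1{\Gamma(1+w_js+b_j)},\qquad w_j\in\ZZ\setminus\{0\},\quad b_j\in\CC,
\end{equation}
for which $\rho:=\sum_jw_j$ is positive. Put
\[
A=\sum_{w_j>0}w_j,\qquad S(s)=\prod_{w_j>0}\sin\pi(w_js+b_j),\qquad K(s)=\frac{\Phi(s)}{S(s)} .
\]
Fix $\theta\in\pi(A-1)+2\pi\ZZ$, and define $\Sigma_\theta$ and $\cP_\theta$ by \eqref{e:window}. We use three facts about the Gamma function.
\begin{enumerate}
\item[(a)] Since $\Gamma(1+u)=u\Gamma(u)$, the ratio $\Phi(s+1)/\Phi(s)$ is a rational function of degree $-\rho<0$.
\item[(b)] Since $1/(\Gamma(1+u)\sin\pi u)=-\Gamma(-u)/\pi$, the function $K$ is holomorphic and nowhere zero in some half-plane $\Pi=\{\re s<\sigma_0\}$.
\item[(c)] As $|\im s|\to\infty$ in a vertical strip we have $|S(s)|\asymp e^{\pi A|\im s|}$, and so by Stirling's formula
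\[
|K(s)|=\exp\big(-\tfrac{\pi\rho}2|\im s|+O(\log|\im s|)\big).
\]
\end{enumerate}

By (a) the series
\[
F(s,q)=\sum_{n\ge0}\Phi(s+n)\,q^{s+n}
\]
is entire in $s$ and $\log q$. It satisfies
\begin{equation}\label{e:diff}
F(s,q)-F(s+1,q)=S(s)K(s)\,q^s .
\end{equation}
By (b), $F$ is therefore periodic modulo $S$ in $\Pi$. Now $S$ has $A$ zeros modulo $\ZZ$, counted with multiplicity. In the coordinate $y=e^{2\pi is}$, the space $\cP_\theta$ consists of the polynomials of degree less than $A$, times a fixed power of $y$. By Hermite interpolation there is a unique $P_q\in\cP_\theta$ such that
\begin{equation}\label{e:interp}
\big(F(s,q)-P_q(s)\big)/S(s)\quad\text{is holomorphic in }\Pi .
\end{equation}

\begin{lemma}\label{l:error}
Let $p\in\CC$ and $m\ge0$. For every sufficiently large integer $M$,
\[
\frac{\partial^m}{\partial s^m}\Big|_{s=p}\Big(P_q(s)-\sum_{n\ge-M}\Phi(s+n)\,q^{s+n}\Big)=O\big(|q|^{\re p-M}\big)
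\]
as $q\to\infty$, uniformly on closed subsectors of $\Sigma_\theta$.
\end{lemma}

\begin{proof}
The sum is $F(s-M,q)$ and $P_q$ is periodic. Replacing $p$ by $p-M$, we may assume that $M=0$ and $\re p<\sigma_0-1$. Choose $\sigma$ with $\sigma<\re p<\sigma+1$ such that $S$ has no zero on the line $\re s=\sigma$. For $x$ near $p$ put
\[
\kappa(s)=\frac{e^{-i\theta s}}{S(s)\sin\pi(s-x)} .
\]
This has period one, since $S(s+1)=(-1)^AS(s)$ and $e^{-i\theta}=(-1)^{A-1}$.

Fix $q\in\Sigma_\theta$, and integrate $\kappa\cdot(F-P_q)$ around the rectangle $\sigma\le\re s\le\sigma+1$, $|\im s|\le Y$. We claim that the horizontal sides contribute nothing as $Y\to\infty$. On them $\kappa P_q=O(e^{-2\pi Y})$, by the definition of $\cP_\theta$. For large $Y$, (a) shows that each term of $F$ is at most half the previous one in modulus, so that $|F|\le2|\Phi q^s|$. Finally (c) gives
\begin{equation}\label{e:decay}
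|\kappa(s)\Phi(s)q^s|\le|q|^{\re s}\exp\Big(\big(|\arg q-\theta|-\pi-\tfrac{\pi\rho}2\big)|\im s|+O(\log|\im s|)\Big),
\end{equation}
which decays exponentially because $q\in\Sigma_\theta$. This proves the claim.

On the vertical sides the terms $\kappa P_q$ cancel, and the terms $\kappa F$ combine by \eqref{e:diff}. By \eqref{e:interp} the only possible pole in the rectangle is a simple one at $s=x$. Hence
\[
P_q(x)-F(x,q)=\frac{e^{i\theta x}S(x)}{2i}\int_{\sigma-i\infty}^{\sigma+i\infty}\kappa(s)\Phi(s)\,q^s\,ds .
\]
By \eqref{e:decay} the right side is $O(|q|^\sigma)$, uniformly for $x$ near $p$ and $q$ in a closed subsector. Cauchy's inequalities give the same bound for its derivatives at $x=p$, and $\sigma<\re p$.
\end{proof}

The next lemma is needed only for uniqueness.

\begin{lemma}\label{l:flat}
Let $\ell$ be a linear form on $\cP_\theta$ and let $u(q)=\ell(P_q)$. If $u\sim0$ as $q\to\infty$ in $\Sigma_\theta$, then $u=0$.
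\end{lemma}

\begin{proof}
By (a) there are nonzero polynomials $Q$ and $R$ with $R(s)\Phi(s)=Q(s-1)\Phi(s-1)$. Let $D=q\,d/dq$. Then the series $\big(R(D)-qQ(D)\big)F$ telescopes to $R(s)\Phi(s)q^s$, which is divisible by $S$ in $\Pi$. By \eqref{e:interp}, $u$ is a linear combination of functions $\partial_s^mF(p,q)$, where $p\in\Pi$ is a zero of $S$ of order greater than $m$. It follows that
\begin{equation}\label{e:ode}
R(D)u=qQ(D)u,\qquad D^ku=O(|q|^{-C})\ \text{ as }q\to0,
\end{equation}
with $C$ independent of $k$. At infinity $D^ku\sim0$, by Cauchy's inequalities. So the Mellin transform
\[
U(s)=\int_{\arg q=\varphi}u(q)\,q^{-s}\,\frac{dq}q
\]
is holomorphic for $\re s<-C$, and is the same for all rays in $\Sigma_\theta$. Integration by parts gives $R(s)U(s)=Q(s-1)U(s-1)$, so $U/\Phi$ has period one. Hence
\[
f(s)=e^{i\theta s}\,U(s)/K(s)
\]
satisfies $|f(s+1)|=|f(s)|$. By (b) it is holomorphic in a left half-plane.

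The rays $\varphi=\theta\pm\pi(\rho+1)/2$ show that $e^{i\theta s}U(s)=O(e^{-\pi(\rho+1)|\im s|/2})$ in vertical strips. By (c), $f\to0$ as $|\im s|\to\infty$. The maximum principle now gives $f=0$. Thus $U=0$, and $u=0$ by Fourier inversion.
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}\label{ss:proof}

Let $\epsilon$ be the sign of $r$, and let $a\in\Lambda$. The function $\Phi_a(\epsilon s)$ has the form \eqref{e:Phi}, with $\rho=|r|$ and $A=\max(c,d)$. We apply Section~\ref{ss:interp} to it, with $q^\epsilon$ and $\epsilon\theta$ in place of $q$ and $\theta$, and then replace $s$ by $\epsilon s$. In the original variables the sector is $\Sigma_\theta$, the interpolating polynomial $P_q$ lies in $\cP_\theta$, and up to sign $S$ is
\[
S_a(s)=\prod_{j=1}^N\sin\pi(c_js-a_j)\quad(r>0),\qquad S_a(s)=\sin\pi d(s+\lambda)\quad(r<0).
\]

\textbf{Step 1:} \emph{Formula \eqref{e:L} defines a linear map.}
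If $r>0$, the zeros of $S_a$ lie in $\frac1d\ZZ$ by \eqref{e:lattice}, and the order of vanishing at $n/d$ is $N_h$ for $h=\jj^{-n}g_a$. If $r<0$, the zeros are the points $-\lambda+n/d$, and they are simple. In either case $[P]^{\cV_+}_{g_a}$ records exactly the class of $P$ modulo $S_a$, multiplied by the units $\Gamma_h$. By Hermite interpolation, $P\mapsto[P]_g^{\cV_+}$ is therefore an isomorphism from $\cP_\theta$ onto the summand of $\cH(\cV_+)$ indexed by the coset $\langle\jj\rangle g$. So \eqref{e:L} defines $L$ on that summand. The choice of $g$ in its coset does not matter, because $\cP_\theta$ is invariant under translation and $[P(s)]_{\jj g}=[P(s+1/d)]_g$ on both spaces.

\textbf{Step 2:} \emph{Existence.}
For a large integer $M$ consider
\[
P_q(s)-\sum_{l\in\ZZ,\ \epsilon l\ge-M}\Phi_a(s+l)\,q^{s+l}.
\]
Put $s=H+n/d$, multiply by $\Gamma_h\ii_h$ with $h=\jj^{-n}g_a$, and add over $0\le n<d$. On $\cV_+$ the result is zero by \eqref{e:interp}, and the sum over $l$ supplies every nonzero term of \eqref{e:Ia}. On $\cV_-$ the sum over $l$ supplies a partial sum of \eqref{e:Ia}, and by Lemma~\ref{l:error} the result is $O(|q|^{\epsilon(C-M)})$ with $C$ independent of $M$. Thus
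\begin{equation}\label{e:both}
[P_q]^{\cV_+}_{g_a}=I_a^{\cV_+},\qquad [P_q]^{\cV_-}_{g_a}\sim I^{\cV_-}_a .
\end{equation}
Hence $L\cdot I_a^{\cV_+}\sim I_a^{\cV_-}$ for all $a\in\Lambda$, and so $L\cdot I^{\cV_+}\sim I^{\cV_-}$.

\textbf{Step 3:} \emph{Uniqueness.}
Let $\ell$ be a coordinate of the difference of two maps with this property, and let $a\in E$. The coefficient of $t^a$ gives $\ell(I_a^{\cV_+})\sim0$. By \eqref{e:both} and Lemma~\ref{l:flat}, the convergent series $\ell(I^{\cV_+}_a)$ is identically zero. Each of its terms then vanishes, since otherwise the first nonzero term would dominate as $|q|^r\to0$. That is,
\[
\ell\big(q^H\,\Phi_a(H+n/d)\,\Gamma_h\ii_h\big)=0\qquad\text{for all $n$ and $q$.}
\]
For $\epsilon n\gg0$ the factor $\Phi_a(H+n/d)$ is a unit. Indeed, the Gamma functions that contribute to $S_a$ have arguments with large real part, and the others have nonintegral arguments because $d\lambda\notin\ZZ$. As $q$ varies, the classes $q^H\ii_h$ span the summand indexed by $h$. So $\ell$ vanishes on that summand for every $h\in\langle\jj\rangle g_a$. These cosets cover $G$, and therefore $\ell=0$. \qed

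\subsection{Remarks on the statement}

\begin{remark}\label{r:sector}
Let $r>0$. In \cite{AS} the expansion is stated on a subsector of $|\arg q-\theta|<\pi$, and the uniqueness verified there is that of the map carrying $I^\cY$ to a given Borel sum. That map is our $L$. The nonzero finite singularities of the Borel transform satisfy $\tau^r\in(-1)^c\,\RR_{>0}$, so the ray of integration may be turned through $|r\arg\tau+\theta|<\pi$. The expansion of the Borel sum then holds on all of $\Sigma_\theta$, where Theorem~\ref{t:main} applies.

On the smaller sector the expansion alone does not determine $L$ when $r\ge4$. To see this, repeat the proof of Lemma~\ref{l:error} with $\kappa(s)=e^{-i(\theta+\pi)s}/S(s)$ and $|\arg q-\theta-\pi|<\pi r/2$. There is now no pole, and the integral along the top side tends to a nonzero constant times the coefficient of the lowest frequency in $P_q$. That coefficient is thus $O(|q|^\sigma)$ for arbitrarily negative $\sigma$, in a sector containing $|\arg q-\theta|<\pi$. By Step~1 it defines a nonzero linear form on each coset summand of $\cH(\cY)$, and this form may be added to any coordinate of $L$.
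\end{remark}

\begin{remark}\label{r:lambda}
Steps 1 and 2 use only that the $\Gamma_h$ are units, so they apply whenever $d\lambda$ is not a positive integer. In particular they apply at $\lambda=0$.

If $d\lambda_0$ is a positive integer, the singularity of $L$ at $\lambda_0$ is removable. Indeed, the terms of $I_a^{\cV_\pm}$ are entire in $\lambda$, and our estimates are uniform on a small circle about $\lambda_0$. Suppose $L$ had a pole of order $m\ge1$ with leading coefficient $L'$. Multiplying by $(\lambda-\lambda_0)^{m-1}$ and integrating over the circle gives $L'\cdot I_a^{\cV_+}\sim0$ at $\lambda_0$. But the components of $I_a^{\cV_+}$ still satisfy \eqref{e:ode} there, and the products $\Phi_a(H+n/d)\Gamma_h$ are still units for $\epsilon n\gg0$. So Step~3 gives $L'=0$, a contradiction. Cauchy's formula in $\lambda$ now yields the theorem at $\lambda_0$. Thus existence holds for every $\lambda$, and uniqueness holds whenever $d\lambda\notin\ZZ_{\le0}$.
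\end{remark}

\section{Landau--Ginzburg correspondences}\label{s:LG}

The $I$-functions of the hypersurface and of FJRW theory embed in series of the kind already considered, so no further analysis is needed.

\subsection{State spaces and $I$-functions}

Let $\cZ=\{W=0\}\subset\PP(G)$. Its ambient cohomology and the narrow FJRW state space of $(W,G)$ are
\[
\cH(\cZ)=\bigoplus_{N_h\ge2}\frac{\CC[H]}{(H^{N_h-1})}\,\ii_h,\qquad \cH(W,G)=\bigoplus_{N_h=0}\CC\,e_h .
\]
Here $e_h$ is the vector written $(-1)^{\operatorname{age}(h\jj^{-1})}\phi_{h\jj^{-1}}$ in \cite{AS}, and $e_h=0$ if $N_h>0$. At $z=1$ the $I$-functions of \cite[Section 6.3]{AS} are assembled, as in \eqref{e:I}, from
\begin{align*}
I_a^\cZ(q)&=\sum_{n\ge0}(-1)^nq^{H+n/d}\frac{\Gamma(-dH)}{\Gamma(-n-dH)}\prod_j\frac{\Gamma(1+c_jH-m_j(h))}{\Gamma(1+c_jH+c_jn/d-a_j)}\,\ii_h,\\
I_a^{(W,G)}(t)&=\sum_{n\ge1}\frac{t^n}{(n-1)!}\prod_j\frac{\Gamma(1-m_j(h))}{\Gamma(1-c_jn/d-a_j)}\,e_h ,
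\end{align*}
with $h=\jj^{-n}g_a$ in the first line and $h=\jj^ng_a$ in the second. Their enumerative meaning comes from quantum Serre duality \cite{CG, Ts} and the MLK correspondence \cite{LPS}. For this one assumes that $\mathcal{O}(d)$ is pulled back from the coarse space of $\PP(G)$, but the comparison below does not use that assumption.

\subsection{The correspondences}

Let $(\cU_+,\cU_-)$ be $(\cZ,(W,G))$ if $r>0$, and $((W,G),\cZ)$ if $r<0$. Put $\tilde q=e^{\pi id}q$ and $t=\tilde q^{-1/d}=-q^{-1/d}$.

\begin{theorem}\label{t:LG}
Exactly one linear map $L':\cH(\cU_+)\to\cH(\cU_-)$ satisfies $L'\cdot I^{\cU_+}\sim I^{\cU_-}$ as $|q|^r\to\infty$ with $\tilde q\in\Sigma_\theta$.
\end{theorem}

\begin{proof}
Set $\lambda=0$, and let $\tilde I_a^\cV$ be the series \eqref{e:Ia} with $\Phi_a$ replaced by
\[
(-d)\,s\,\Phi_a(s)=\frac1{\Gamma(-ds)\prod_j\Gamma(1+c_js-a_j)} .
\]
This is again a product of reciprocal Gamma functions, with the same weights and, up to sign, the same $S_a$. Steps 1 and 2 of Section~\ref{ss:proof} therefore give \eqref{e:both} for $\tilde I_a$, and so $L\cdot\tilde I_a^{\cV_+}\sim\tilde I_a^{\cV_-}$.

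Define injective linear maps
\[
\iota:\cH(\cZ)\to\cH(\cY),\ \ \alpha\mapsto-dHe^{\pi idH}\alpha,\qquad
\iota:\cH(W,G)\to\cH(\cX),\ \ e_h\mapsto\ii_h .
\]
Comparing terms gives
\[
\iota\, I_a^\cZ(q)=\tilde I_a^\cY(\tilde q),\qquad \iota\, I_a^{(W,G)}(t)=\tilde I^\cX_a(\tilde q).
\]
The first identity uses $\Gamma(1-dH)=-dH\,\Gamma(-dH)$. For the second, note that $\tilde I_a^\cX$ has no constant term, and that its coefficient of $t^n$ vanishes when $n\geq 1$ and $N_h>0$, since some $c_jn/d+a_j$ is then a positive integer. So $L'=\varpi L\iota$ has the required property, where $\varpi$ is any left inverse of $\iota:\cH(\cU_-)\to\cH(\cV_-)$.

For uniqueness, let $\ell$ be a linear form on $\cH(\cU_+)$ with $\ell(I_a^{\cU_+})\sim0$ for all $a\in E$. Extend $\ell$ along $\iota$ and apply Lemma~\ref{l:flat}. Then $\ell(I_a^{\cU_+})$ vanishes identically, and hence term by term. For $n\gg0$ the coefficient of $q^{H+n/d}\ii_h$ in $I_a^\cZ$ is a unit, and the coefficient of $t^ne_h$ in $I_a^{(W,G)}$ is nonzero when $N_h=0$. As in Step~3, it follows that $\ell=0$.
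\end{proof}

\begin{remark}
We have used the substitution $t=-q^{-1/d}$ of \cite[Theorem 6.7]{AS} for both signs of $r$, whereas \cite[Theorem 6.10]{AS} is printed with $q=t^{-d}$. For even $d$ the two differ by a change of branch, which is absorbed in $L'$. For odd $d$ the sign is needed for the two series to satisfy the same differential equation.
\end{remark}

\end{document}
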